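\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{claim}[thr]{Claim}
\theoremstyle{remark}
\newtheorem{remr}[thr]{Remark}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\rk{\operatorname{rank}}

\journal{arXiv.org}

\begin{document}

\begin{frontmatter}

\title{A short proof of the lower bound for the nonnegative rank of generic Euclidean distance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(\alpha)$ be the matrix of squared distances between real numbers $\alpha_1,\ldots,\alpha_n$. Shitov proved that its nonnegative rank is at least $2\sqrt{n}-2$ when these numbers are algebraically independent. We give a short proof that uses no polytopes and no projective geometry. It rests on the fact that a consistent linear system has a solution in any field containing its coefficients.
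\end{abstract}

\end{frontmatter}

\section{Introduction}

The \textit{nonnegative rank} $\rk_+A$ of a nonnegative matrix $A$ is the least number of terms in a decomposition $A=b_1c_1^\top+\ldots+b_rc_r^\top$ with entrywise nonnegative vectors $b_k$, $c_k$. By the work of Yannakakis~\cite{Yan}, it determines how many inequalities are needed to describe a polytope by a linear program. Its counterpart for semidefinite programs is the \textit{psd rank}, the least order of positive semidefinite matrices $P_i$, $Q_j$ satisfying $A_{ij}=\operatorname{tr}(P_iQ_j)$.

The logarithms of these two ranks measure the classical and the quantum communication needed to compute a matrix in expectation, see~\cite{psd,Shitov}. A gap between the ranks therefore separates the two models. This note concerns a family of matrices for which the gap is asymptotically as large as possible on the logarithmic scale.

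\section{Our results}

For $\alpha\in\R^n$, the \textit{Euclidean distance matrix} $D(\alpha)$ has entries $D_{ij}=(\alpha_i-\alpha_j)^2$. Its rank is at most three and its psd rank is at most two~\cite{psd}, while Beasley and Laffey~\cite{BL} showed that its nonnegative rank can be arbitrarily large. Hrube\v{s}~\cite{Hrubes} obtained an $O(\log n)$ upper bound for certain vectors, including $\alpha=(1,\ldots,n)$, and left the general case open. Shitov settled it with the following theorem, which yields the separation mentioned above.

\begin{thr}[Shitov~\cite{Shitov}]\label{main}
Let $\alpha_1,\ldots,\alpha_n$ be real numbers algebraically independent over $\Q$. Then $\rk_+D(\alpha)\geqslant2\sqrt{n}-2$.
\end{thr}

Our contribution is a simpler proof. The only earlier proof we know of is the one in~\cite{Shitov}. It turns a factorization into a polygon nested between two others, finds the vertices and the slack matrix of the outer polygon, and identifies the latter with an explicit planar model by a determinant computation. It then needs two results on polytopes: slack matrices determine polytopes up to projective equivalence~\cite{GPRT}, and intersection complexity is a projective invariant~\cite{PP}. None of these steps is needed here. Section~\ref{sectech} explains what replaces them, and Section~\ref{secpr} contains the proof, followed by a slight improvement of the bound.

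\section{Our technique}\label{sectech}

We keep the general plan of~\cite{Shitov}: a decomposition with few terms gives a field with few generators, and every $\alpha_j$ is algebraic over that field. Transcendence degree was used in this way by Fiorini, Rothvo\ss{} and Tiwary~\cite{FRT} for generic polygons, and their count was sharpened by Padrol~\cite{Padrol}. Our Claim~\ref{count} is a linear version of the count in Lemma~6 of~\cite{Shitov}.

What is new is the way we show that $\alpha_j$ is algebraic. In Claim~16 of~\cite{Shitov}, a quadratic equation for $1/\alpha_j$ is extracted from a point on an edge of the planar model. We get a quadratic equation for $\alpha_j$ directly from the $j$th column of the decomposition, by means of the following textbook fact.

\begin{lem}\label{linear}
Let $K$ be a subfield of $\R$, and let the matrix $M$ and the vector $v$ have entries in $K$. If the system $Mx=v$ has a solution over $\R$, then it has a solution over $K$.
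\end{lem}

\begin{proof}
Gaussian elimination, with the free variables set to zero, finds a solution without leaving $K$.
\end{proof}

The only other tool is the basic property of transcendence degree: if $n$ algebraically independent numbers are algebraic over a field $\Q(t_1,\ldots,t_m)$, then $n\leqslant m$.

\section{The proof}\label{secpr}

Theorem~\ref{main} is trivial for $n\leqslant2$, so let $n\geqslant3$ and write
$$D(\alpha)=b_1c_1^\top+\ldots+b_rc_r^\top$$
with nonnegative $b_k,c_k\in\R^n$. The $j$th entry of a vector $b$ is denoted by $b(j)$. Since the $\alpha_i$ are distinct, the vectors
$$u_0=(1,\ldots,1)^\top,\quad u_1=(\alpha_1,\ldots,\alpha_n)^\top,\quad u_2=(\alpha_1^2,\ldots,\alpha_n^2)^\top$$
are linearly independent. After renumbering the terms, we may therefore assume that, for some $s\in\{0,\ldots,r\}$, the tuple
$$\mathcal{B}=(u_0,u_1,u_2,b_1,\ldots,b_s)$$
is a basis of the real span of $u_0,u_1,u_2,b_1,\ldots,b_r$. For each $k>s$, we multiply $b_k$ by a positive number, and divide $c_k$ by the same number, so that the coordinate of $b_k$ at $u_0$ becomes $0$ or $\pm1$. Let $K\subset\R$ be the field generated over $\Q$ by the coordinates of $b_1,\ldots,b_r$ in the basis $\mathcal{B}$.

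\begin{claim}\label{count}
The field $K$ is generated over $\Q$ by at most $(r+2)^2/4$ elements.
\end{claim}

\begin{proof}
The coordinates of $b_1,\ldots,b_s$ are zeros and ones. Each of the other $r-s$ vectors has $s+3$ coordinates, the first of which is rational. This leaves $(r-s)(s+2)\leqslant(r+2)^2/4$ generators.
\end{proof}

\begin{claim}\label{algebraic}
Every $\alpha_j$ is algebraic over $K$.
\end{claim}

\begin{proof}
Let $Z=\{k: b_k(j)=0\}$. The nonnegative numbers $b_k(j)c_k(j)$ add up to $D_{jj}=0$, so $c_k(j)=0$ for $k\notin Z$. Hence the $j$th column of the decomposition reads
$$u_2-2\alpha_ju_1+\alpha_j^2u_0=\sum_{k\in Z}c_k(j)\,b_k.$$
In particular, the equation
\begin{equation}\label{system}
u_2=x\,u_0+y\,u_1+\sum_{k\in Z}z_k\,b_k
\end{equation}
in the unknowns $x$, $y$, $z_k$ has a real solution. Written in the basis $\mathcal{B}$, it is a linear system over $K$, so Lemma~\ref{linear} gives a solution with $x,y,z_k\in K$. We substitute this solution, regard~\eqref{system} again as an equality in $\R^n$, and compare the $j$th entries. By the definition of $Z$, the result is $\alpha_j^2=x+y\alpha_j$.
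\end{proof}

As $\alpha_1,\ldots,\alpha_n$ are algebraically independent, the two claims give $n\leqslant(r+2)^2/4$, that is, $r\geqslant2\sqrt{n}-2$. This proves Theorem~\ref{main}.\qed

\begin{remr}
One more rescaling improves the bound for $n\geqslant3$. We have $s<r$, since otherwise $K=\Q$, contrary to Claim~\ref{algebraic}. Before defining $K$, rescale also the pairs $(b_k,c_k)$ with $k\leqslant s$ so that the coordinates of $b_r$ at $b_1,\ldots,b_s$ become $0$ or $\pm1$. The coordinates at $u_0$ do not change, and the proof of Claim~\ref{algebraic} is unaffected. We have saved $s$ generators, so
$$n\leqslant(r-s)(s+2)-s=(r-s-1)(s+2)+2\leqslant\frac{(r+1)^2}{4}+2.$$
Thus $\rk_+D(\alpha)\geqslant2\sqrt{n-2}-1$. Moreover, the leading $3\times3$ minor $2D_{12}D_{13}D_{23}$ is nonzero, so $r\geqslant3$ and $4n\leqslant(r+1)^2+8<(r+2)^2$. Hence the inequality in Theorem~\ref{main} is strict for $n\geqslant3$, which is the form announced in the abstract of~\cite{Shitov}.
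\end{remr}

Nonnegativity was used only to see that $b_k(j)c_k(j)=0$. The same bounds therefore hold for decompositions of $D(\alpha)$ into real rank-one matrices with zero diagonals, whatever the signs of their other entries.

We finish by noting that the order $\sqrt{n}$ is optimal. Kwan, Sauermann and Zhao~\cite{KSZ} proved that every $n$-gon inscribed in a circle has extension complexity at most $24\sqrt{n}$. If $\alpha_i=\tan(\theta_i/2)$, then
$$1-\cos(\theta_i-\theta_j)=\frac{2(\alpha_i-\alpha_j)^2}{(1+\alpha_i^2)(1+\alpha_j^2)}.$$
So, up to a positive scaling of rows and columns, $D(\alpha)$ lists the slacks of the vertices of an inscribed $n$-gon with respect to the tangents at those vertices. By Yannakakis' theorem~\cite{Yan}, the nonnegative rank of such a matrix is at most the extension complexity of the polygon, and $\rk_+D(\alpha)\leqslant24\sqrt{n}$ follows.

\end{document}
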